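\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\oM}{\overline{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gr}{gr}

\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Notation}[Theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{The equations of $\oM_{0,n}$ by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
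We give a short elementary proof of the theorem of Keel and Tevelev that
the ideal of $\oM_{0,n}$ in its log canonical embedding is a sum of ideals
of Segre varieties. The proof lowers the order of a pole of a rational
function one step at a time, and works in every characteristic. It also
shows that the Monin--Rana cubics generate all equations of multidegree at
least $(2,\dots,2)$. A supplement recovers projective normality and
Koszulness by the same method.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Fix an algebraically closed field $k$ of any characteristic and a set $S$
of $n\ge3$ labels. We write $\oM_S=\oM_{0,n}$ for the moduli space of
stable $S$-pointed rational curves, $\partial_S=\oM_S\setminus M_S$ for its
boundary, and
$$\kappa=\kappa_S:=\cO(K_{\oM_S}+\partial_S).$$
For a finite set $T$, let $W_T\subset k^T$ be the hyperplane on which the
sum of the coordinates vanishes. A \emph{flag} is a chain
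$S_3\subset S_4\subset\dots\subset S_n=S$ with $|S_i|=i$. Our purpose is to
give a simple proof of the following result, due in characteristic zero to
Keel and Tevelev \cite[Theorem 1.1]{KT}.

\begin{Theorem}\label{main}
The line bundle $\kappa$ is very ample. Each flag determines a canonical
isomorphism
$$H^0(\oM_S,\kappa)=W_{S_3}\otimes W_{S_4}\otimes\dots\otimes W_{S_{n-1}},$$
and the image of $\oM_S$ lies on the corresponding Segre variety
$$\bP(W_{S_3}^*)\times\dots\times\bP(W_{S_{n-1}}^*)
\subset\bP(H^0(\oM_S,\kappa)^*).$$
The homogeneous ideals of these Segre varieties add up to the homogeneous
ideal of $\oM_S$.
\end{Theorem}

The proof shows that $1+\binom{n-3}{2}$ flags are enough. It rests on a
statement about rational functions. Put $m=n-2$, $z_0=0$, $z_1=1$, let
$z_2,\dots,z_m$ be indeterminates, and set
$$u_{ij}:=\frac1{z_j-z_i}\qquad(i\ne j).$$
Consider the homomorphism
$$\varphi:P:=k[x_{ij}\mid 0\le i<j\le m]\to k(z_2,\dots,z_m),
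\qquad x_{ij}\mapsto u_{ij}.$$
We call $x_{0j},\dots,x_{j-1,j}$ the variables of \emph{block} $j$, and
grade $P$ by $\bN^m$ by giving them degree $e_j$. Thus $P$ is the
multihomogeneous coordinate ring of
$\bP^0\times\bP^1\times\dots\times\bP^{n-3}$. The factor $\bP^0$ is only a
notational convenience. Let $I\subset P$ be the ideal generated by the
cubics of Monin and Rana \cite{MR},
\begin{equation}\label{cubic}
f_{abjl}:=x_{aj}(x_{al}-x_{jl})\,x_{bl}-x_{bj}(x_{bl}-x_{jl})\,x_{al},
\qquad 0\le a<b<j<l\le m.
\end{equation}

\begin{Theorem}\label{cubics}
Let $\bd=(d_1,\dots,d_m)$ with all $d_j\ge2$, and let $F\in P_\bd$. Then
$\varphi(F)=0$ if and only if $F\in I$.
\end{Theorem}

To prove this we regard $\varphi(F)$ as a function of $z_m$. Its leading
coefficient at a potential pole is an expression of the same kind with one
point fewer. Induction applies to that expression, and allows us to lower
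the order of the pole modulo $I$. Theorem~\ref{main} then follows from one
observation: in degree $(2,\dots,2)$, every monomial multiple of $f_{abjl}$
is a Segre quadric for the flag in which $l$ is moved in front of $j$.

The same poles give the other two theorems of \cite{KT}, which we do not
need for Theorem~\ref{main}. Let
$R:=\bigoplus_{t\ge0}H^0(\oM_S,\kappa^{\otimes t})$, and let $B$ be the
homogeneous coordinate ring of one of the Segre varieties.

\begin{Theorem}\label{koszul}
The algebra $R$ is Koszul, and is the quotient of $\Sym(R_1)$ by an ideal
generated by quadrics of rank at most $4$. Its minimal free resolution
over $B$ has the shape
$$\dots\to B(-3)^{a_3}\to B(-2)^{a_2}\to B\to R\to0.$$
\end{Theorem}

\begin{Remark}
In \cite{KT} the logic runs the other way. Koszulness is proved first, using
a resolution by syzygy bundles, Kawamata--Viehweg vanishing and the
Borel--Weil--Bott theorem. It implies that the ideal is generated by
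quadrics, which a second cohomological induction then identifies. In our
proof of Theorem~\ref{main} the only higher cohomology is that of a nodal
rational curve.

The case $\bd=(2,\dots,2)$ of Theorem~\ref{cubics} is
\cite[Conjecture 1.4]{MR}, established there for $n\le6$ with the methods of
\cite{KT}. We know of no earlier proof for all $n$. The closest result is
that of Gillespie, Griffin and Levinson \cite{GGL}, who show, by studying
dual trees and tangent spaces, that the cubics cut out $\oM_S$ as a
subscheme of $\bP^1\times\dots\times\bP^{n-3}$. This is equivalent to
Theorem~\ref{cubics} for all sufficiently large $\bd$, so we obtain a new
proof of it as well.
\end{Remark}

Other equations for the log canonical embedding are studied in \cite{HP},
where generation by quadrics is quoted from \cite{KT}. A scheme-theoretic
statement about quadrics for hyperplane arrangements appears in \cite{HPP},
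and the related section ring of the $\psi$-bundles is studied in \cite{PR}.

Section~\ref{prelim} constructs the embedding. This is the easy part of
Theorem~\ref{main}, and we prove it as in \cite[\S2]{KT}, which builds on
\cite{Ka}. Section~\ref{seccubics} proves Theorem~\ref{cubics}, and
Section~\ref{secquadrics} completes the proof of Theorem~\ref{main}.
Sections~\ref{filtrations} and~\ref{seckoszul} are a supplement devoted to
Theorem~\ref{koszul}.

\section{Preliminary Results}\label{prelim}

We use the following facts from Knudsen's construction \cite{Kn}. The
variety $\oM_T$ is smooth and projective. For $t\notin T$, the forgetful map
$\pi:\oM_{T\cup t}\to\oM_T$ is the universal curve, and $\partial_{T\cup t}$
is the union of $\pi^{-1}(\partial_T)$ and the divisor $\Sigma$ formed by
the marked sections. Put $\psi:=\omega_\pi(\Sigma)$.

\begin{Lemma}\label{step}
We have $\kappa_{T\cup t}=\pi^*\kappa_T\otimes\psi$, by wedge product of
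forms. Residues along $\Sigma$ identify $\pi_*\psi$ with $W_T\otimes\cO$.
The sections in $W_T$ generate $\psi$ and define a closed embedding
$\oM_{T\cup t}\subset\oM_T\times\bP(W_T^*)$.
\end{Lemma}

\begin{proof}
As $\pi$ is flat with reduced fibres, $\pi^*\partial_T$ is reduced. Hence
$\partial_{T\cup t}=\pi^*\partial_T+\Sigma$, which gives the first formula.

Let $C$ be a fibre. By duality $H^1(C,\psi)=H^0(C,\cO(-\Sigma))^*=0$, so
$h^0(C,\psi)=|T|-1$. The residue map $H^0(C,\psi)\to W_T$ has kernel
$H^0(C,\omega_C)=0$, and is therefore bijective. By cohomology and base
change, $\pi_*\psi=W_T\otimes\cO$, compatibly with restriction to fibres.

Since $\pi$ is proper, it remains to see that $\psi|_C$ is very ample. By
stability it has positive degree on every component, and any such line
bundle on a tree of $\bP^1$'s is very ample. Indeed, split $C=C'\cup C''$ at
a node. A section is a pair of sections that agree at the node. By induction
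on the number of components, $C'$ and $C''$ are thus embedded in two linear
subspaces that meet only in the image of the node.
\end{proof}

\begin{Corollary}\label{embedding}
All assertions of Theorem~\ref{main} except the last one hold.
\end{Corollary}

\begin{proof}
By Lemma~\ref{step} and the projection formula,
$H^0(\kappa_{T\cup t})=H^0(\kappa_T)\otimes W_T$. Going up the flag, we get
a closed embedding of $\oM_S$ in $\prod_{i=3}^{n-1}\bP(W_{S_i}^*)$. Under it
$\cO(1,\dots,1)$ restricts to $\kappa$, and the restriction map on global
sections is bijective.
\end{proof}

\begin{Notation}\label{coordinates}
Take $S=\{\infty,0,1,\dots,m\}$ and place the marked points at
$\infty,z_0,z_1,\dots,z_m$. Then $z_2,\dots,z_m$ are coordinates on $M_S$.
We write sections of $\kappa$ as functions by dividing by
$dz_2\wedge\dots\wedge dz_m$.

A flag with $S_3=\{\infty,0,1\}$ is the same as an ordering of $0,\dots,m$
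that begins with $0,1$. The tensor factor of $H^0(\kappa)$ that arises on
adding the point $t$ has the basis
$$u_{st}\,dz_t,\qquad s\text{ precedes }t,$$
because this form has residue $1$ at $z_s$, residue $-1$ at $\infty$, and no
other pole. The \emph{standard flag} is given by the usual ordering. Put
$\one=(1,\dots,1)$. Since $u_{01}=1$, the standard flag shows that $\varphi$
maps $P_\one$ isomorphically onto $H^0(\kappa)$. We identify these two
spaces. The Segre variety of the standard flag has coordinate ring
$B=\bigoplus_{t\ge0}P_{t\one}$.
\end{Notation}

\section{Cubics}\label{seccubics}

For distinct $a,j,l$ we have the partial fraction identity
\begin{equation}\label{arnold}
u_{aj}(u_{al}-u_{jl})=u_{al}u_{lj},
\end{equation}
the commutative form of Arnold's relation \cite{Ar,OT}. It shows that
$\varphi$ sends both products in \eqref{cubic} to $u_{al}u_{bl}u_{lj}$. Thus
$\varphi(I)=0$.

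From now on a prime marks the objects defined with $m-1$ in place of $m$.
For $m\ge2$ we write $\bd=(\bd',d)$ and $y_i=x_{im}$, so that
$P=P'[y_0,\dots,y_{m-1}]$. For $0\le j<m$ define a homomorphism of
$P'$-algebras
$$\rho_j:P'[y_0,\dots,y_{j-1}]\to P',\qquad y_i\mapsto x_{ij}.$$
It corresponds to the substitution $z_m=z_j$. Consequently, suppose that
$F\in P'[y_0,\dots,y_j]$ has degree at most $r$ in $y_j$, and that $G$ is the
coefficient of $y_j^r$ in $F$. Then
\begin{equation}\label{pole}
\bigl((z_m-z_j)^r\varphi(F)\bigr)\big|_{z_m=z_j}=\varphi(\rho_jG).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{cubics}]
We use induction on $m$, for all $\bd$ at once. For $m=1$ the map $\varphi$
is injective on $P_\bd=k\,x_{01}^{d_1}$. Let $m\ge2$, and let $F\in P_\bd$ be
nonzero with $\varphi(F)=0$. Let $j$ be the largest index such that $y_j$
occurs in $F$, let $r\ge1$ be the degree of $F$ in $y_j$, and let $G$ be the
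coefficient of $y_j^r$. We show that $F$ is congruent modulo $I$ to an
element of $P_\bd$ which is zero or has a lexicographically smaller pair
$(j,r)$. Since $\varphi(I)=0$, this step can be repeated, and it follows
that $F\in I$.

The polynomial $\rho_jG$ is homogeneous of degree $\bd'+(d-r)e_j$. (If
$j=0$, then $r=d$ and this means $\bd'$.) By \eqref{pole} it is killed by
$\varphi$. By induction,
$$\rho_jG=\sum_\alpha c_\alpha f_\alpha H_\alpha,$$
where $c_\alpha\in k$, the $f_\alpha$ are cubics \eqref{cubic} in $P'$, and
the $H_\alpha$ are monomials of the complementary degrees. A cubic has
degree at most $2\le d_j$ in block $j$, so $H_\alpha$ has at least $d-r$
factors from that block. Choose $d-r$ of these factors $x_{ij}$ and replace
each by $y_i$. This gives a monomial $\tilde H_\alpha$ with
$\rho_j\tilde H_\alpha=H_\alpha$. The polynomial
$$\tilde G:=\sum_\alpha c_\alpha f_\alpha\tilde H_\alpha\in I$$
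has the same multidegree as $G$ and the same image under $\rho_j$.

As $\rho_j$ takes monomials to monomials, $G-\tilde G$ is a linear
combination of differences of two monomials with equal multidegrees and
equal images. Two such monomials are connected by exchanges
$x_{aj}y_b\leftrightarrow x_{bj}y_a$. Hence
$$G-\tilde G=\sum_{a<b<j}(x_{aj}y_b-x_{bj}y_a)\,G_{ab}$$
with $G_{ab}\in P'[y_0,\dots,y_{j-1}]$ homogeneous of the complementary
degree. Now expand \eqref{cubic}:
$$f_{abjm}=(x_{aj}-x_{bj})\,y_ay_b-y_j\,(x_{aj}y_b-x_{bj}y_a).$$
We conclude that
$$y_j^rG\equiv y_j^{r-1}\sum_{a<b<j}(x_{aj}-x_{bj})\,y_ay_b\,G_{ab}\pmod I.$$
Making this substitution in $F$ lowers its degree in $y_j$ and introduces
no $y_i$ with $i>j$.
\end{proof}

\section{Quadrics}\label{secquadrics}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cI\subset\Sym H^0(\kappa)$ be the homogeneous ideal of $\oM_S$, and let
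$J$ be the sum of the Segre ideals. By Corollary~\ref{embedding},
$J\subset\cI$, and only the opposite inclusion remains. Multiplication
$$\mu:\Sym H^0(\kappa)=\Sym P_\one\to B$$
is surjective. Its kernel is the Segre ideal of the standard flag, which
lies in $J$. So it suffices to prove that $\mu(\cI)$ is contained in the
ideal $\mu(J)$ of $B$.

In degree $t$, the ideal $\mu(\cI)$ is the kernel of $\varphi$ on
$P_{t\one}$. This is zero for $t\le1$, and is $I\cap P_{t\one}$ for $t\ge2$
by Theorem~\ref{cubics}. Since $f_{abjl}$ has degree $e_j+2e_l$, it follows
that $\mu(\cI)$ is generated by the elements
$$f_{abjl}\,x_{cj}\,UV,$$
where $c<j$ and each of $U$, $V$ is a product of one variable from every
block other than $j$ and $l$.

Fix such an element, and change the standard ordering by moving $l$ to the
place just before $j$. In the new ordering $a$ and $b$ precede $l$, both $l$
and $c$ precede $j$, and every point other than $l$ keeps all of its
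predecessors. By \ref{coordinates}, $u_{al}$ and $u_{bl}$ lie in the tensor
factor attached to $l$ by the new flag, while $u_{lj}\varphi(U)$ and
$u_{cj}\varphi(V)$ lie in the product of the remaining factors. Therefore
$$\begin{pmatrix}
u_{al}\cdot u_{lj}\varphi(U)&u_{al}\cdot u_{cj}\varphi(V)\\
u_{bl}\cdot u_{lj}\varphi(U)&u_{bl}\cdot u_{cj}\varphi(V)
\end{pmatrix}$$
is a matrix of sections of $\kappa$ whose determinant
$Q\in\Sym^2H^0(\kappa)$ vanishes on the Segre variety of the new flag. Thus
$Q\in J$. By \eqref{arnold}, the same matrix written in $P_\one$ is
$$\begin{pmatrix}
x_{aj}(x_{al}-x_{jl})\,U&x_{al}x_{cj}V\\
x_{bj}(x_{bl}-x_{jl})\,U&x_{bl}x_{cj}V
\end{pmatrix},$$
and so $\mu(Q)=f_{abjl}\,x_{cj}\,UV$.
\end{proof}

Besides the standard flag, the proof used one flag for each of the
$\binom{n-3}{2}$ pairs $2\le j<l\le m$.

\section{Filtrations}\label{filtrations}

We turn to Theorem~\ref{koszul}. For $2\le j\le m$ let $L_j$ be the pullback
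to $\oM_S$ of $\cO(1)$ from the factor attached to $j$ by the standard flag.
Put $L_1=\cO$ and $L^\bd=\bigotimes_jL_j^{\otimes d_j}$, so that
$L^\one=\kappa$. Trivializing $L_j$ on $M_S$ by $dz_j$ for $j\ge2$, we have
$$A_\bd:=\varphi(P_\bd)\subset H^0(\oM_S,L^\bd).$$
The direct sum $A=\bigoplus_\bd A_\bd$ is a multigraded quotient of $P$.

For $m\ge2$ let $A_\bd^{j,r}\subset A_\bd$ be the image of those polynomials
of degree $\bd$ in $P'[y_0,\dots,y_j]$ that have degree at most $r$ in
$y_j$. These spaces form a filtration
\begin{equation}\label{chain}
u_{0m}^dA'_{\bd'}=A_\bd^{1,0}\subset A_\bd^{1,1}\subset\dots\subset
A_\bd^{1,d}=A_\bd^{2,0}\subset\dots\subset A_\bd^{m-1,d}=A_\bd.
\end{equation}
For $1\le j<m$ and $1\le r\le d$, the leading coefficient \eqref{pole}
defines a map
\begin{equation}\label{leading}
A_\bd^{j,r}/A_\bd^{j,r-1}\to A'_{\bd'+(d-r)e_j}.
\end{equation}
It is surjective, because every monomial of degree $\bd'+(d-r)e_j$ is the
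image under $\rho_j$ of a monomial of degree $(\bd',d-r)$.

\begin{Proposition}\label{normal}
For all $\bd\in\bN^m$ we have $A_\bd=H^0(\oM_S,L^\bd)$, and the maps
\eqref{leading} are isomorphisms.
\end{Proposition}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. Let
$X'=\oM_{S\setminus m}$ and write $h(\bc)=h^0(X',L^\bc)=\dim A'_\bc$. By
\eqref{chain},
\begin{equation}\label{count}
\dim A_\bd\ \ge\ h(\bd')+\sum_{j=1}^{m-1}\sum_{s=0}^{d-1}h(\bd'+se_j),
\end{equation}
with equality only if all the maps \eqref{leading} are bijective. So it is
enough to bound $h^0(\oM_S,L^\bd)$ from above by the right side of
\eqref{count}.

For $1\le j<m$ let $C_j\to X'$ be the pullback of the universal curve over
$\oM_{\{\infty,0,\dots,j\}}$, with marked sections $\sigma_i$. Put
$$\lambda_j=\omega_{C_j/X'}(\sigma_\infty+\sigma_0+\dots+\sigma_j),\qquad
b_j=h^0(C_j,L^{\bd'}\otimes\lambda_j^{\otimes d}).$$
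Then $b_{m-1}=h^0(\oM_S,L^\bd)$. Also $C_1=X'\times\bP^1$ and
$\lambda_1=\cO(1)$, so $b_1=(d+1)h(\bd')$. This accounts for the first term
in \eqref{count} and for the terms with $j=1$.

For $j\ge2$, the stabilization $q:C_j\to C_{j-1}$ satisfies $q_*\cO=\cO$ and
$q^*\lambda_{j-1}=\lambda_j(-\sigma_j)$, see \cite[\S\S1--2]{Kn}. The section
$q\sigma_j$ is given by the forgetful map $X'\to\oM_{\{\infty,0,\dots,j\}}$,
so $(q\sigma_j)^*\lambda_{j-1}=L_j$. The residue trivializes
$\sigma_j^*\lambda_j$, and hence $\sigma_j^*\cO(-\sigma_j)=L_j$. Now filter
the sections of $L^{\bd'}\otimes\lambda_j^{\otimes d}$ by their order of
vanishing along $\sigma_j$. Those of order at least $d$ come from $C_{j-1}$,
and the $s$-th graded piece injects into
$H^0(X',L^{\bd'}\otimes L_j^{\otimes s})$. Thus
$$b_j\le b_{j-1}+\sum_{s=0}^{d-1}h(\bd'+se_j).$$
Summing over $j$ gives the bound.
\end{proof}

\section{Koszulness}\label{seckoszul}

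For a finitely generated graded module $N$ over a standard graded algebra
$E$, let
$$\reg_EN=\sup\{t-i\mid\Tor_i^E(N,k)_t\ne0\}.$$
The algebra $E$ is \emph{Koszul} if $\reg_Ek=0$. Upper bounds on regularity
are preserved by extensions. If $E$ is Koszul, then $\reg_EN\le c$ if and
only if $\reg_EN_{\ge c}\le c$. We quote two general results, which play the
same role in \cite{KT}.
\begin{enumerate}
\item[(a)] \cite[6.5]{CHTV} Let $N$ and $\tilde N$ be modules over Koszul
algebras $E$ and $\tilde E$, both generated in degree $c$ and of regularity
at most $c$. Then the Segre product $\bigoplus_tE_t\otimes\tilde E_t$ is
Koszul, and its module $\bigoplus_tN_t\otimes\tilde N_t$ is generated in
degree $c$ and has regularity at most $c$.
\item[(b)] \cite[Theorem 1.2]{Po} If $E$ is Koszul and $\tilde E$ is a graded
quotient algebra with $\reg_E\tilde E\le1$, then $\tilde E$ is Koszul.
\end{enumerate}
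We bound the regularity of $A$ one block at a time. For this approach to
diagonal subalgebras see \cite{CHTV,Ro}. Let $E^l$ be the polynomial ring on
block $l$.

\begin{Lemma}\label{block}
If all $d_j\ge1$, then the module
$N(\bd,l):=\bigoplus_{t\ge0}A_{\bd+te_l}$, graded by $t$, has regularity at
most $0$ over $E^l$.
\end{Lemma}

\begin{proof}
We use induction on $m$. For $m=1$ the module is free. Let $m\ge2$. If
$l<m$, then \eqref{chain} filters $N(\bd,l)$ by $E^l$-submodules. By
Proposition~\ref{normal} the quotients are of the form $N'(\bd'+se_j,l)$ with
$s\ge0$, and we are done.

Let $l=m$. Consider the modules
$N^j=\bigoplus_{d\ge1}A^{j,d}_{(\bd',d)}$ over $k[y_0,\dots,y_j]$, graded by
$d$. Since $N(\bd,m)$ is a shifted truncation of $N^{m-1}$, it suffices to
show that $\reg N^j\le1$. We do so by induction on $j$. The module $N^0$ is
free and generated in degree $1$.

For $j\ge1$, filter $N^j$ by the spaces $A^{j,r}$, $r\ge0$, and filter
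$k[y_0,\dots,y_j]$ by degree in $y_j$. Under the isomorphisms
\eqref{leading}, multiplication by $y_j$ becomes the identity, and
multiplication by $y_i$ with $i<j$ becomes multiplication by $x_{ij}$. So
there is an exact sequence of graded $k[y_0,\dots,y_j]$-modules
$$0\to N'(\bd',j)\otimes_k y_jk[y_j]\to\gr N^j\to N^{j-1}\to0,$$
where $y_i$ acts on $N'(\bd',j)$ as $x_{ij}$, and $y_j$ annihilates
$N^{j-1}$. The left term has regularity at most $1$ by the induction on $m$.
So does the right term, by the induction on $j$, since adjoining a variable
that acts as zero does not change regularity. Finally, the Koszul complex of
$N^j$ is filtered, and its associated graded complex is the Koszul complex
of $\gr N^j$. Hence $\reg N^j\le\reg\gr N^j\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{koszul}]
By Proposition~\ref{normal}, $R=\bigoplus_tA_{t\one}$ is a quotient of $B$,
and hence of $\Sym(R_1)$. The ideal of a Segre variety is generated by
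quadrics of the form $s_1s_2-s_3s_4$, so the statement on rank follows from
Theorem~\ref{main}.

Let $M\subset A$ be the sum of the $A_\bd$ with all $d_j\ge1$. By
Lemma~\ref{block}, $\Tor_i^{E^l}(M,k)$ vanishes in the multidegrees $\bc$ with
$c_l>i+1$. The same then holds for $\Tor_i^P(M,k)$: compute it by the Koszul
complex, taking homology first with respect to block $l$. As $l$ is
arbitrary, the $i$-th term of the minimal free resolution of $M$ over $P$ is
a sum of modules $P(-\bc)$ with $c:=\max_lc_l\le i+1$.

Restrict this resolution to the degrees $t\one$. Then $M$ becomes $R_{\ge1}$,
and $P(-\bc)$ becomes the Segre product of the modules $E^l(-c_l)_{\ge c}$.
By (a), $B$ is Koszul, and this Segre product has regularity at most $c$
over $B$. We thus have a finite resolution of $R_{\ge1}$ whose $i$-th term
has regularity at most $i+1$. The long exact sequences of $\Tor$ give
$\reg_BR_{\ge1}\le1$, and so $\reg_BR\le1$. By (b), $R$ is Koszul. The kernel
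of $B\to R$ has regularity at most $2$ and vanishes in degrees below $2$, so
the resolution of $R$ has the stated shape.
\end{proof}

\end{document}
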